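\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{introthm}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\half}{\tfrac12}
\newcommand{\Eins}{\mathbf 1}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
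\title{Local monodromy and the Kodaira dimension of Kuga varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Let $\cA_g$ be the coarse moduli space of principally polarised complex
abelian varieties of dimension $g$. The $n$-fold Kuga variety $X_g^n$ is
the coarse moduli space of such varieties $A$ with $n$ ordered marked
points, not necessarily distinct. It maps to $\cA_g$ with general fibre
$A^n/\pm1$. Its Kodaira dimension, meaning that of a smooth projective
model, was determined by Poon, Salvati Manni and
Sankaran~\cite[Theorem~1]{pss}. We give a simpler proof of their result.

\begin{introthm}\label{thm:kdim}
Let $g\ge2$ and $n\ge1$. Then
\begin{itemize}
\item $\kappa(X_g^n)=-\infty$ if $g+n\le6$, or if $(g,n)$ is $(2,5)$,
  $(2,6)$ or $(3,4)$;
\item $\kappa(X_g^n)=0$ if $(g,n)$ is $(2,7)$, $(3,5)$ or $(4,3)$;
\item $\kappa(X_g^n)=\half g(g+1)$ in all other cases.
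\end{itemize}
\end{introthm}

Two ingredients are needed. The first is information about slopes of Siegel
cusp forms, and for this we rely on the same earlier work as~\cite{pss}.
The second, where the difficulty lies, is to decide which modular forms give
pluricanonical forms without poles. We prove the following statement
directly (Theorem~\ref{thm:forms} is the precise version).

\begin{introthm}\label{thm:introforms}
Let $g\ge2$, $n\ge1$ and $g+n\ge7$. The $m$-canonical forms on a smooth
projective model of $X_g^n$ correspond bijectively to the Siegel modular
forms of weight $m(g+n+1)$ that vanish to order at least $m$ at the
boundary.
\end{introthm}

The correspondence on the open variety $X_g^n$ is due to
Ma~\cite[Theorem~1.1]{ma}, who also treats the case $m=1$ on a smooth
projective model. To deal with all $m$, the authors of~\cite{pss} construct
a special toroidal compactification of $X_g^n$ from the perfect cone
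decomposition, and show that it has canonical singularities. This requires
an equivariant toric resolution, a descent lemma for canonical
singularities, and a study of the stabilisers at cusps of every rank, which
builds on results of Tai and of Ma.

We construct no compactification and study no singularities. We take an
arbitrary smooth compactification of an open subset of $X_g^n$, and examine
one boundary divisor through the monodromy around it. If the monodromy is not
unipotent, the Jacobian of the period map vanishes enough to prevent a
pole. If it is unipotent and nontrivial, the modular form does. If it is
trivial, the period map extends. The argument is the same over the interior
of $\cA_g$ and over every cusp. It uses no result of \cite{pss}, \cite{ma}
or~\cite{tai}, and its one substantial tool is the semistable reduction
theorem for abelian varieties. It does not reprove the existence of the
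compactification in \cite[Theorem~2]{pss}, which it makes unnecessary for
Theorem~\ref{thm:kdim}.

Several of the ideas are borrowed. Proposition~\ref{prop:normalform} is a
form of the nilpotent orbit theorem~\cite{schmid} for abelian varieties with
marked points. Lemma~\ref{lem:order} is the mechanism behind the Reid--Tai
criterion~\cite{reid,tai}, and Lemma~\ref{lem:age} is a short substitute
for age estimates of the kind found in \cite{tai}, \cite{ma} and~\cite{pss}.
Lemma~\ref{lem:bc} is an inequality of Barnes and Cohn~\cite{bc}, which also
underlies the use of the perfect cone decomposition in \cite{sb}
and~\cite{pss}. For $n=0$ the model for Theorem~\ref{thm:introforms} is
Tai's extension theorem~\cite{tai}. Ages and Minkowski's theorem are also
combined, on toroidal charts, in Wang's recent work on $\cA_6$~\cite{wang}.

\section{Boundary divisors}\label{sect:boundary}

From now on $g\ge2$ and $n\ge1$, and we write $e(x)=e^{2\pi ix}$. Let $V$ be
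the vector space of pairs $(\tau,Z)$, with $\tau$ a symmetric complex
$g\times g$ matrix and $Z\in\Mat_{n\times g}(\CC)$. Let $\cD\subset V$ be the
open set where $\Imag\tau>0$. We identify $(\tau,Z)$ with the column span of
the first matrix below, so that matrices $\tg$ of the second kind act by left
multiplication:
\[
\begin{pmatrix}Z\\ \tau\\ \Eins_g\end{pmatrix},\qquad
\tg=\begin{pmatrix}\Eins_n&\alpha&\beta\\0&A&B\\0&C&D\end{pmatrix}
\quad\text{with}\quad
\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp(2g,\CC).
\]
Wherever $J=C\tau+D$ is invertible, the action is
\begin{equation}\label{eq:action}
\tg(\tau,Z)=\bigl((A\tau+B)J^{-1},\ (Z+\alpha\tau+\beta)J^{-1}\bigr).
\end{equation}
It is faithful because $n\ge1$. Its derivative is block triangular, with
diagonal blocks $d\tau\mapsto{}^tJ^{-1}d\tau\,J^{-1}$ and
$dZ\mapsto dZ\,J^{-1}$. So if $J^{-1}$ has eigenvalues
$\lambda_1,\dots,\lambda_g$, the derivative has eigenvalues
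\begin{equation}\label{eq:eigenvalues}
\lambda_i\lambda_j\quad(i\le j),\qquad\text{and $n$ copies of each }\lambda_j.
\end{equation}
In particular the wedge product $\Omega$ of the coordinate differentials of
$V$ satisfies $\tg^*\Omega=(\det J)^{-(g+n+1)}\Omega$.

The integral matrices $\tg$ form a group $\tG$, and
$X_g^n=\tG\backslash\cD$. The point $(\tau,Z)$ represents
$\CC^g/(\ZZ^g\tau+\ZZ^g)$, marked by the rows of $Z$.

Let $\Mod_k$ be the space of modular forms of weight $k$ for $\Sp(2g,\ZZ)$.
Each $F\in\Mod_k$ has a Fourier expansion
$F=\sum_Tc(T)\,e(\half\tr T\tau)$, over the even integral positive
semidefinite matrices $T$.

\begin{definition}\label{def:order}
The \emph{order at the boundary} of $F\ne0$ is
\[
b(F)=\min\{\half xT\,{}^tx\mid c(T)\ne0,\ 0\ne x\in\ZZ^g\},
\]
and $b(0)=\infty$. For $m\ge1$ we put
$R_m=\{F\in\Mod_{m(g+n+1)}\mid b(F)\ge m\}$.
\end{definition}

The set of $T$ with $c(T)\ne0$ is invariant under $\GL(g,\ZZ)$. Hence $b(F)$
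is the order of $F$ as a power series in $q=e(\tau_{gg})$, and
$b(FG)=b(F)+b(G)$.

\begin{theorem}\label{thm:forms}
Let $Y$ be a smooth projective model of $X_g^n$. Every
$\omega\in H^0(Y,mK_Y)$ pulls back to $F(\tau)\Omega^m$ on $\cD$, with
$F\in R_m$. If $g+n\ge7$, the resulting injection $H^0(Y,mK_Y)\to R_m$ is
bijective.
\end{theorem}

We prove the first assertion here and the second in
Section~\ref{sect:monodromy}.

\begin{proof}[Proof of the first assertion]
Divide $\cD$ by $\tau_{gg}\mapsto\tau_{gg}+1$, use $q$ as a coordinate in
place of $\tau_{gg}$, and add the divisor $q=0$. This gives a complex
manifold $\cD'$.

Let $\theta_\epsilon$ be the theta functions with half-integral
characteristics. By the embedding theorems of Igusa and
Lefschetz~\cite{igusabook}, the functions $\theta_\epsilon(\tau,0)$ and
$\theta_\epsilon(\tau,2z)$ embed the universal abelian variety of level
$(4,8)$ in a product of two projective spaces. So every rational function on
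$X_g^n$ is a rational expression in the $\theta_\epsilon(\tau,0)$ and the
$\theta_\epsilon(\tau,2Z_i)$, where $Z_i$ are the rows of $Z$. These theta
series are holomorphic in $q^{1/8}$ and the other coordinates, including at
$q=0$. Rational functions on $X_g^n$ are therefore meromorphic on $\cD'$.

It follows that the map from $\cD'$ to $Y$ is holomorphic outside
codimension~$2$, so $\omega$ pulls back to a holomorphic form on $\cD'$. On
$\cD$ write this form as $F(\tau,Z)\Omega^m$. It is $\tG$-invariant. Thus $F$
is periodic in each $Z_i$ for the lattice $\ZZ^g\tau+\ZZ^g$, hence independent
of $Z$, and it is modular of weight $m(g+n+1)$. Finally
$d\tau_{gg}=dq/2\pi iq$, so $q^m$ divides $F$.
\end{proof}

Let $U\subset X_g^n$ be the dense Zariski open set of marked abelian varieties
with no nontrivial automorphism. It is smooth, the map $\cD\to X_g^n$ is
unramified over it, and it carries a universal abelian scheme with sections
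$p_1,\dots,p_n$. The space $H^0(Y,mK_Y)$ is a birational invariant, so we may
take $Y$ to be any smooth projective compactification of $U$. The next
proposition describes the coordinates $(\tau,Z)$ near its boundary.

\begin{proposition}\label{prop:normalform}
Let $E\subset Y\smallsetminus U$ be a prime divisor of $Y$. At a general point
of $E$ there are local coordinates $(t,w)$ on $Y$, with $E=\{t=0\}$, and an
integer $r\ge1$, with the following property. Put $t=u^r$ and $u=e(s)$. Then
the inclusion of $\{t\ne0\}$ in $U$ lifts to a locally biholomorphic map to
$\cD$ of the form
\begin{equation}\label{eq:normalform}
\phi(s,w)=s\,(M,L)+\phi_0(u,w).
\end{equation}
Here $\phi_0=(\tau_0,Z_0)$ is a $V$-valued function holomorphic across $u=0$,
the matrix $M$ is integral and positive semidefinite, $L$ is rational, and
$L=0$ if $M=0$.
\end{proposition}

\begin{proof}
We use the semistable reduction theorem in the following form
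(\cite[Expos\'e~IX, \S3]{sga}, \cite[\S7.4]{blr}). After a finite extension
of the discrete valuation ring $\cO_{Y,E}$, the identity component $\cG$ of
the N\'eron model of the universal family is semiabelian, and the local
monodromy on $H_1$ is $1+N$ with $N^2=0$.

The points $p_i$ extend to the N\'eron model, which has finitely many
components. So for some $k\ge1$ all the $kp_i$ are sections of $\cG$. Spread
these data out over a neighbourhood of the generic point of a divisor above
$E$, in the corresponding finite cover of $Y$. At a general point of that
divisor the cover has the form $(u,w)\mapsto(t,w)=(u^r,w)$. We work on a small
polydisc in $(u,w)$, and choose a lift $\phi=(\tau,Z)$.

The image of $N$ is isotropic, and a Lagrangian sublattice containing it lies
in $\ker N$. After a change of symplectic basis the monodromy around $u=0$ is
therefore $\left(\begin{smallmatrix}\Eins&M\\0&\Eins\end{smallmatrix}\right)$,
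and $\tau(s+1,w)=\tau(s,w)+M$. For $0\ne x\in\ZZ^g$ the function
$e(x\tau\,{}^tx)$ is single-valued, bounded and nowhere zero on $\{u\ne0\}$.
So it is $u^j$ times a unit, for some $j\ge0$. Hence $x\tau\,{}^tx-js$ is
holomorphic in $(u,w)$ and $j=xM\,{}^tx$. This shows that $M\ge0$ and that
$\tau=sM+\tau_0$ with $\tau_0$ holomorphic.

For $u\ne0$ the lift identifies $\Lie\cG$ with $\CC^g$, and the kernel of
$\exp\colon\Lie\cG\to\cG$ with $\ZZ^g\tau+\ZZ^g$. The coordinates on $\CC^g$
are single-valued, because the monodromy has $J=\Eins$. We claim that every
holomorphic section of $\Lie\cG$ near the origin has coordinates that are
holomorphic across $u=0$.

The map $\exp$ is surjective and locally biholomorphic. So each period of the
fibre at the origin extends to a local holomorphic section of $\ker\exp$. For
$u\ne0$ that section is $x\tau+y$ with constant $x,y\in\ZZ^g$. It is
single-valued, so $xM=0$, and it equals the holomorphic function $x\tau_0+y$.
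The periods of a semiabelian variety span its Lie algebra over $\CC$. These
sections therefore generate $\Lie\cG$ near the origin, which proves the claim.

Now choose local holomorphic sections $\xi_i$ of $\Lie\cG$ with
$\exp\xi_i=kp_i$. Then $kZ_i=\xi_i+x_i\tau+y_i$ with constant
$x_i,y_i\in\ZZ^g$. This gives~\eqref{eq:normalform}, where $L$ has rows
$x_iM/k$.
\end{proof}

\section{Local monodromy}\label{sect:monodromy}

In this section we finish the proof of Theorem~\ref{thm:forms}. We need three
elementary lemmas. If a matrix of finite order has eigenvalues $e(c_i)$ with
$0\le c_i<1$, its \emph{age} is $\sum c_i$.

\begin{lemma}\label{lem:order}
Let $\zeta=e(1/r)$. Let $P(u)$ and $Q(u)$ be square matrices, holomorphic at
$u=0$, with $\det P\not\equiv0$ and $P(\zeta u)=Q(u)P(u)$. Then
$Q(0)^r=\Eins$, and $\ord_u\det P$ is at least $r$ times the age of $Q(0)$.
\end{lemma}

\begin{proof}
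The matrix $P(\zeta^ju)P(u)^{-1}=Q(\zeta^{j-1}u)\cdots Q(u)$ is holomorphic,
with value $Q(0)^j$ at $0$. Taking $j=r$ gives $Q(0)^r=\Eins$. Put
\[
P'(u)=\frac1r\sum_{j=0}^{r-1}Q(0)^{-j}P(\zeta^ju).
\]
Then $P'P^{-1}$ is holomorphic with value $\Eins$ at $0$, so $\det P'$ and
$\det P$ have the same order. Also $P'(\zeta u)=Q(0)P'(u)$. In a basis where
$Q(0)$ is diagonal with entries $e(c_i)$, $0\le c_i<1$, the $i$th row of $P'$
is therefore divisible by $u^{rc_i}$.
\end{proof}

\begin{lemma}\label{lem:age}
Let $a_1,\dots,a_g\in[0,1)$ be rational and not all zero, and suppose that
$\prod_j(x-e(a_j))(x-e(-a_j))$ lies in $\QQ[x]$. If $g+n\ge7$, then
\[
\sum_{i\le j}\{a_i+a_j\}+n\sum_ja_j\ge1,
\]
where $\{\ \}$ denotes the fractional part.
\end{lemma}

\begin{proof}
Omit the factors with $a_j=0$. The remaining polynomial has rational
coefficients that are algebraic integers, so its value
$\prod_{a_j\ne0}(2\sin\pi a_j)^2$ at $x=1$ is a positive integer. Hence
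$2\sin\pi a_j\ge1$ for some $j$, and $S=\sum a_j\ge1/6$.

If $S\ge1$ the second sum suffices. Otherwise $a_i+a_j<1$ whenever $i<j$, and
the left-hand side is at least $(g-1)S+nS\ge6S\ge1$.
\end{proof}

\begin{lemma}[Barnes and Cohn]\label{lem:bc}
Let $T$ be positive definite, with $xT\,{}^tx\ge\mu$ for all nonzero
$x\in\ZZ^g$. Then $\tr TM\ge\mu$ for every nonzero integral positive
semidefinite matrix $M$.
\end{lemma}

\begin{proof}
After an integral change of basis, $M$ is zero outside a positive definite
diagonal block $M'$, of size $\rho$ say. Let $T'$ be the corresponding block
of $T$. The inequality of the means, applied to the eigenvalues of $T'M'$,
gives
\[
\tr TM\ge\rho\,(\det T'\det M')^{1/\rho}\ge\rho\,(\det T')^{1/\rho}.
\]
By Minkowski's convex body theorem, the last number is at least the minimum
of $T'$ on $\ZZ^\rho\smallsetminus\{0\}$.
\end{proof}

\begin{proposition}\label{prop:extension}
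If $g+n\ge7$ and $F\in R_m$, then $F\Omega^m$ defines a regular $m$-canonical
form on $Y$.
\end{proposition}

\begin{proof}
The form is $\tG$-invariant, so it descends to a holomorphic form on $U$. It is
enough to extend it across the general point of each divisor
$E\subset Y\smallsetminus U$. We use the notation of
Proposition~\ref{prop:normalform}.

Let $P$ be the Jacobian matrix of $\phi$ with respect to $(s,w)$. Its columns
are $(M,L)+2\pi iu\,\partial\phi_0/\partial u$ and the
$\partial\phi_0/\partial w_j$, so it is a holomorphic function of $(u,w)$.
Since $dt=2\pi ir\,t\,ds$, our form is
\[
F(\tau)\Bigl(\frac{\det P}{2\pi ir\,t}\Bigr)^m(dt\wedge dw)^m .
\]
Its Laurent coefficients in $t$ can be computed for each $w$ separately. So we
fix $w$, drop it from the notation, and have to prove that
\begin{equation}\label{eq:goal}
\ord_uF(\tau)+m\ord_u\det P\ge mr.
\end{equation}

Substituting $\tau=sM+\tau_0(u)$ in the Fourier expansion gives
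\begin{equation}\label{eq:fourier}
F(\tau)=\sum_Tc(T)\,u^{\tr(TM)/2}\,e(\half\tr T\tau_0(u)).
\end{equation}
The exponents $\tr(TM)/2$ are non-negative integers. The series converges
uniformly on a small circle $|u|=\varepsilon$, and hence inside it by the
maximum principle. So both terms on the left of~\eqref{eq:goal} are
non-negative, and it suffices to show that one of them is at least $mr$.

The substitution $s\mapsto s+1/r$ fixes $t$ and multiplies $u$ by
$\zeta=e(1/r)$. Therefore
\begin{equation}\label{eq:monodromy}
\phi(s+1/r,w)=\tg\,\phi(s,w)
\end{equation}
for some $\tg\in\tG$ independent of $(s,w)$, the monodromy around $E$. The
translation of $V$ by $s(M,L)$ is given by the matrix
\[
\nu_s=\begin{pmatrix}\Eins&0&sL\\0&\Eins&sM\\0&0&\Eins\end{pmatrix}.
\]
By \eqref{eq:normalform} and \eqref{eq:monodromy}, $\tg^r$ and $\nu_1$ agree on
the image of $\phi$, which is open. So $\tg^r=\nu_1$, and
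$\nu_s=\Eins+s(\tg^r-\Eins)$ commutes with $\tg$ for all $s\in\CC$. The
rational matrix
\[
h=\nu_{-1/r}\,\tg
\]
thus satisfies $h^r=\Eins$. It is the semisimple part of the monodromy. There
are three cases.

\smallskip
\emph{Case 1: $h=\Eins$ and $M=0$.} Then $L=0$ and $\tg=\Eins$, so
$\phi=\phi_0$ is a holomorphic function of $(t,w)$. The first column of $P$ is
divisible by $t$, and $\ord_u\det P\ge r$.

\smallskip
\emph{Case 2: $h=\Eins$ and $M\ne0$.} Then $\nu_{1/r}=\tg$, so $M/r$ is
integral. Since $b(F)\ge m$, Lemma~\ref{lem:bc} applied to $M/r$ gives
$\tr(TM)/2\ge mr$ whenever $c(T)\ne0$. By~\eqref{eq:fourier},
$\ord_uF(\tau)\ge mr$.

\smallskip
\emph{Case 3: $h\ne\Eins$.} Since $\phi_0=\nu_{-s}\phi$,
equation~\eqref{eq:monodromy} says that $h\phi_0(u)=\phi_0(\zeta u)$. In terms
of matrices,
\begin{equation}\label{eq:fixed}
h\begin{pmatrix}Z_0(u)\\ \tau_0(u)\\ \Eins\end{pmatrix}
=\begin{pmatrix}Z_0(\zeta u)\\ \tau_0(\zeta u)\\ \Eins\end{pmatrix}J(u),
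\qquad J(u)=C\tau_0(u)+D,
\end{equation}
where $C$ and $D$ are the bottom blocks of $h$. By continuity this holds at
$u=0$ too. The left-hand side has rank $g$, so $J(0)$ is invertible. The map
$h$ is therefore holomorphic at $\phi_0(0)\in V$, even though that point need
not lie in $\cD$. Its derivative $Q(u)$ at $\phi_0(u)$ is holomorphic at $u=0$.

For each value of $s$ we have $\tg=\nu_{s+1/r}\,h\,\nu_{-s}$, and the outer
factors are translations. So $Q(u)$ is also the derivative of $\tg$ at
$\phi(s)$. Differentiating~\eqref{eq:monodromy} gives
\[
P(\zeta u)=Q(u)P(u).
\]

Let $e(a_1),\dots,e(a_g)$ be the eigenvalues of $J(0)^{-1}$.
By~\eqref{eq:fixed}, the block $h'\in\Sp(2g,\QQ)$ of $h$ preserves the
Lagrangian subspace spanned by the columns of $\binom{\tau_0(0)}{\Eins}$, and
acts on it by $J(0)$. The quotient by this subspace is its dual, so the
eigenvalues of $h'$ are the $e(\pm a_j)$. As $h$ has finite order and
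$h\ne\Eins$, we may take the $a_j$ to be rational numbers in $[0,1)$, and they
are not all zero. They satisfy the hypothesis of Lemma~\ref{lem:age}, because
$h'$ is rational. By~\eqref{eq:eigenvalues} the sum in that lemma is the age of
$Q(0)$, which is thus at least $1$. Lemma~\ref{lem:order} now gives
$\ord_u\det P\ge r$.

\smallskip
This proves~\eqref{eq:goal} in every case.
\end{proof}

Theorem~\ref{thm:forms} is now proved.

\section{Slopes of cusp forms}\label{sect:slope}

It remains to estimate $\dim R_m$. The \emph{slope} of a nonzero cusp form $F$
of weight $k$ is $k/b(F)$. We use the following published facts, in which
$\lambda$ and $\delta$ are the Hodge and boundary classes on Mumford's partial
compactification of $\cA_g$.

\begin{enumerate}
\item[(a)] For $g=2,3,4$ let $F_g$ be $\chi_{10}$, $\chi_{18}$ and the Schottky
  form respectively. The weights are $10,18,8$ and the orders at the boundary
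  are $1,2,1$, so the slopes are $s_g=10,9,8$. The zero locus
  $D_g\subset\cA_g$ of $F_g$ is irreducible. It is the closure of the locus of
  products of elliptic curves, of hyperelliptic Jacobians, and of Jacobians,
  respectively \cite{igusa67,igusa81,mumford}.
\item[(b)] For $g\ge5$ there is a cusp form of slope less than $8$. Indeed,
  by~\cite{mumford} the Andreotti--Mayer divisor $N_0'$ is effective of class
  $a\lambda-b\delta$, where
  \[
  a=\frac{(g+1)!}4+\frac{g!}2-2^{g-3}(2^g+1),\qquad
  b=\frac{(g+1)!}{24}-2^{2g-6},
  \]
  and $a-8b=(5-g)\,g!/12-2^{g-3}$ is negative.
\item[(c)] For $g=5$ every nonzero cusp form has slope at least $54/7$
  \cite[Theorem~0.7]{fgsv}.
\end{enumerate}

Fact (c) is used only for $X_5^1$, where one could instead quote the
unirationality of the universal abelian fivefold~\cite{fv}. For $g\le4$ we need
the minimality and rigidity of $F_g$. These are known \cite{hm,sm,gims}, and we
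recall the usual argument by test curves.

\begin{lemma}\label{lem:rigid}
Let $2\le g\le4$, and let $0\ne F\in\Mod_k$ with $k\le s_g\,b(F)$. Then
$F^i=cF_g^j$ for some integers $i\ge1$ and $j\ge0$ and some constant $c$.
\end{lemma}

\begin{proof}
Let $F_g$ and $F$ vanish to orders $i$ and $j$ along the preimage of $D_g$ in
$\HH_g$. Then $G=F^i/F_g^j$ is a modular form that is not identically zero on
$D_g$, and its weight $k'$ satisfies $k'\le s_g\,b(G)$.

For $g=2,3,4$ take a general pencil of curves on $\PP^1\times\PP^1$ of bidegree
$(d_1,d_2)=(2,2)$, $(2,4)$, $(3,3)$ respectively. Its singular members are
irreducible with one node. The Jacobians of its members, multiplied by a fixed
general elliptic curve if $g=2$, form a family through a general point of
$D_g$. Noether's formula and a count of Euler numbers give
\[
\deg\lambda=(d_1-1)(d_2-1),\qquad \deg\delta=2d_1d_2+4\deg\lambda .
\]
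So $\deg\delta/\deg\lambda$ is $12$, $28/3$ or $17/2$, and in each case it
exceeds $s_g$. Since $G$ is not identically zero on the family,
$k'\deg\lambda\ge b(G)\deg\delta$. This forces $b(G)=0$ and $k'=0$, so $G$ is
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kdim}]
A nonzero element of $R_m$ has slope at most $g+n+1$.

The pairs in the first case of the theorem are $(5,1)$ and those with $g\le4$
and $g+n+1<s_g$. For them, (c) and Lemma~\ref{lem:rigid} show that $R_m=0$ for
all $m\ge1$. The first assertion of Theorem~\ref{thm:forms} gives
$\kappa(X_g^n)=-\infty$.

All other pairs have $g+n\ge7$, so the $m$th plurigenus equals $\dim R_m$.

The pairs in the second case are those with $g\le4$ and $g+n+1=s_g$. By
Lemma~\ref{lem:rigid}, the quotient of two nonzero elements of $R_m$ has a
constant power, so $\dim R_m\le1$. Since $F_g\in R_{b(F_g)}$, we have
$\kappa(X_g^n)=0$.

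For every remaining pair, (a) or (b) provides a cusp form $F\ne0$ of weight $k$
and order $b$ such that $\ell=(g+n+1)b-k$ is positive. Then for all $j\ge1$
\[
F^j\cdot\Mod_{j\ell}\subset R_{jb}\subset\Mod_{jb(g+n+1)}.
\]
The ring of modular forms is finitely generated, and its Proj is the Satake
compactification of $\cA_g$. So for sufficiently divisible $j$ both outer spaces
have dimension of order $j^{g(g+1)/2}$. Hence $\kappa(X_g^n)=\half g(g+1)$.
\end{proof}

\end{document}
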